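# Darboux and Calapso transforms at a pole: a short proof by comparison with the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs determined the limits and the monodromy of the Darboux and Calapso transforms of an isothermic surface in $S^n$ at a simple or double pole of its quadratic differential. We give a short, self-contained proof. A Taylor expansion and one contraction argument reduce all cases to the flow of a quadratic vector field on the Riemann sphere. We also determine the monodromy in the range that Fuchs left open, except at a discrete set of parameters, where we show that it is not determined by the parameter.

## 1. Introduction

**Previous results.** The following is due to Fuchs [1]; see also his thesis [3].

- At a simple pole, the Calapso transforms converge, the Darboux transforms converge to the original surface, and the monodromy is parabolic.
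- At a double pole with spectral parameter $\lambda<\frac12$, the transforms again converge. The monodromy is a rotation if $0<\lambda<\frac12$.
- At a double pole with $\lambda>\frac12$, the Calapso transforms accumulate on a twice-punctured sphere, generic Darboux transforms converge, and the monodromy is a dilation.

His proof is the only one I know. It imports the theory of "pole forms" on curves from [2] and extends it to discs. It uses different methods for forms of the first and second kind, an adapted moving frame, and separate arguments for the exceptional Darboux transforms. The proof of [1, Theorem 5.9] is only sketched.

**What is new.** The main contribution is the proof. For both orders of pole and every $\lambda\ne0$, we write the map $\Gamma$ that defines the transforms as
$$\Gamma=C\,e^{(\log z)X}\,P\,g^{-1},\qquad P\to I .$$
Here $C$ is constant, $X$ is an explicit quadratic vector field, and $g$ is the identity or a Euclidean similarity. Fuchs puts the error factor on the left of the exponential, which works only for a restricted range of $\lambda$. On the right it works for all $\lambda$, and every assertion can be read off. No moving frame and no result on singularities from [1, 2, 3] is used.

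The proof also gives the following additions.

- It covers $\lambda=\frac12$, for which [1] gives no proof, and double poles with non-real leading coefficient.
- It extends the results for $0<\lambda<\frac12$ to $-\frac32<\lambda<\frac12$.
- Section 5 shows that the monodromy is a rotation whenever $\sqrt{1-2\lambda}$ is real and not an integer. For $\lambda<0$ this was left open in [1, §5.1.2].

**Credit.** Using a singular gauge and a constant-coefficient model is Fuchs's idea. Lemma 3 is a form of classical asymptotic integration [5, 6], and we prove it in full. Factorisations $z^AP$ are standard for holomorphic equations and were applied to surfaces in [7]. The quadratic vector fields reflect the Riccati description of Darboux transforms [8].

## 2. The theorem

### The transforms

Let $n\ge2$. Write $\mathbb R^{n+1,1}=\mathbb R^n\oplus\operatorname{span}(o,\iota)$, where $o,\iota$ are null and $(o,\iota)=-1$. Identify $S^n=\mathbb R^n\cup\{\infty\}$ with the projective light cone by $\xi\mapsto[o+\xi+\frac12|\xi|^2\iota]$, and let $\operatorname{dist}$ be the round distance. The Möbius group is $G=O^+(n+1,1)$. Its Lie algebra is $\Lambda^2\mathbb R^{n+1,1}$, with $a\wedge b=(a,\cdot)\,b-(b,\cdot)\,a$.

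Let $x:\Delta\to S^n$ be a smooth conformal immersion of a disc, with light cone lift $f$. Let $Q=q\,dz^2$ be meromorphic, with a pole of order $k\in\{1,2\}$ at $z=u+iv=0$ and no other poles or zeros. Assume that $(x,Q)$ is *meromorphically isothermic*: in a Euclidean chart, $x_{zz}^\perp/q$ is a real vector for $z\neq0$. The form
$$\omega=\operatorname{Re}\left(\frac{f\wedge f_{\bar z}}{(f_z,f_{\bar z})}\,q\,dz\right)$$
is independent of lift and coordinate, is Möbius equivariant, and depends smoothly on the 1-jet of $x$.

The transforms are defined by means of the standard fact that $d+\lambda\omega$ is flat [4]. Fix a real $\lambda\ne0$. On the universal cover of $\Delta\setminus\{0\}$, let $\Gamma$ be the $G$-valued solution of $d\Gamma=\lambda\Gamma\omega$ that equals $I$ at a base point.

- The *Calapso transform* is $x_\lambda=\Gamma x$, with lift $f_\lambda=\Gamma f$.
- The *Darboux transform* with initial point $y\in S^n$ is $\hat x=\Gamma^{-1}y$. (Fuchs excludes $y$ in the image of $x_\lambda$; we need not.)

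Since $\omega f=0$, we have $df_\lambda=\Gamma\,df$. In particular $x_\lambda$ is an immersion.

Put $w=\log z$. The *monodromy* $M\in G$ is defined by $\Gamma(w-2\pi i)=M\Gamma(w)$. Thus $\hat x$ descends to the $j$-fold cover of $\Delta\setminus\{0\}$ exactly when $M^jy=y$. Likewise $x_\lambda$ descends exactly when $M^j$ fixes its image pointwise.

A *sector* is a region $\phi_1\le\operatorname{Im}w\le\phi_2$ of any finite width, with $|z|$ small. **Limits and estimates on the cover are taken as $z\to0$ in an arbitrary sector.**

### Normalisation

Write $\mathbb R^n=\mathbb C\oplus\mathbb R^{n-2}$ and $\Sigma=\mathbb C\cup\{\infty\}$. Applying $o\wedge b$ to $o+\xi+\frac12|\xi|^2\iota$ shows that, for $b\in\mathbb R^n$, it generates the vector field
$$\xi\mapsto(b,\xi)\xi-\tfrac12|\xi|^2b,\qquad\text{which equals }\tfrac12\bar b\,\xi^2\text{ if }b,\xi\in\mathbb C.\tag{1}$$

**Lemma 1.** *After a change of holomorphic coordinate and a Möbius transformation, we have near $0$*
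$$x=z+O(|z|^{k+1}),\qquad Q=\begin{cases}(1+O(z))\,dz^2/z,&k=1,\\ c\,dz^2/z^2,\quad c\in\mathbb C\setminus\{0\},&k=2.\end{cases}$$

*Proof.* For $k=1$, rescale $z$. For $k=2$, let $c$ be the leading coefficient of $Q$ and use the coordinate $\exp\int\sqrt{Q/c}$, where the root has residue $1$. In a Euclidean chart, a similarity then gives $x=z+O(|z|^2)$.

Let $k=2$. Approaching $0$ along rays shows that $e^{2i\phi}x_{zz}^\perp(0)/c$ is real for all $\phi$. Hence $x_{zz}^\perp(0)=0$. If $x^1$ is the $\mathbb C$-component of $x$, conformality gives $x^1_z\,\overline{x^1_{\bar z}}=O(|z|^2)$, so $x^1_{\bar z}=O(|z|^2)$. Therefore
$$x=z+\alpha z^2+|z|^2h+O(|z|^3),\qquad \alpha\in\mathbb C,\quad h\in\mathbb R^{n-2}.$$
By (1), applying $\exp\big(o\wedge(2h-2\bar\alpha)\big)$ removes the quadratic terms. ∎

We keep this normalisation. Thus $x(0)=0$, and for $k=2$ the pole is an umbilic with curvature sphere $\Sigma$. Fuchs takes $c=1$.

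### The model flow

The Lie algebra elements that vanish on $\mathbb R^{n-2}$ form $\mathfrak{so}(3,1)$. We identify them with the holomorphic vector fields they generate on $\Sigma$. For such a field $X$ and $w\in\mathbb C$, the symbol $wX$ means the real matrix of the field $w\cdot X$. These matrices commute with each other. For example, $\exp\big((\log a)\,\xi\partial_\xi\big)$ is the similarity
$$D_a(\xi,\nu)=(a\xi,|a|\nu),\qquad(\xi,\nu)\in\mathbb C\oplus\mathbb R^{n-2}.$$

Define $X$, $\zeta$ and $\xi_\pm$ as follows, taking $\operatorname{Re}\zeta\ge0$:
$$\begin{array}{llll}
k=1:& X=\frac\lambda2\,\xi^2\partial_\xi,&\zeta=0,&\xi_\pm=0;\\[4pt]
k=2:& X=\big(\xi+\frac{\lambda c}2(\xi-1)^2\big)\partial_\xi,\quad&\zeta=\sqrt{1-2\lambda c},\quad&\xi_\pm=\dfrac{\zeta\mp1}{\zeta\pm1}.
\end{array}$$
The zeros of $X$ are $\xi_\pm$, and its derivative there is $\pm\zeta$. Since $\zeta\neq1$, **neither zero is $1$ or $\infty$**. Put $\Sigma^*=\Sigma\setminus\{\xi_+,\xi_-\}$.

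If $\zeta\ne0$, a fractional linear map sending $\xi_+,\xi_-$ to $0,\infty$ conjugates $e^{wX}$ to $D_{\exp(\zeta w)}$. If $\zeta=0$, one sending the double zero to $\infty$ conjugates it to translation by $w$. This gives three facts.

**(F1)** If $\operatorname{Re}\zeta>0$ or $\zeta=0$, then $e^{\pm wX}\xi\to\xi_\pm$, locally uniformly in $\xi\in S^n\setminus\{\xi_\mp\}$.

**(F2)** If $\zeta\in i\mathbb R\setminus\{0\}$, then $e^{wX}$ has the real period $\ell=2\pi/|\zeta|$. For each $\xi\in\Sigma^*$, the map $w\mapsto e^{wX}\xi$ is a diffeomorphism $\mathbb C/\ell\mathbb Z\to\Sigma^*$.

**(F3)** $\operatorname{Ad}e^{wX}=O(|z|^{-\beta})$ for every $\beta>\operatorname{Re}\zeta$.

For (F3), the matrix $D_a$ is a rotation times $\operatorname{diag}(|a|^{-1},|a|,1,\dots,1)$, so its norm on $\Lambda^2$ is $\max(|a|,|a|^{-1})$. Translation by $w$ is polynomial in $w,\bar w$.

### Statement

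**Theorem.** *There is $C\in G$ with the following properties.*

**(a) Simple pole.** *For every smooth lift $f$ and every smooth nowhere zero vector field $\sigma$ on $\Delta$,*
$$f_\lambda\to Cf(0),\qquad f_\lambda\wedge df_\lambda(\sigma)\to C\,\big(f\wedge df(\sigma)\big)(0)\,C^{-1},$$
*and $\|df_\lambda(\sigma)\|^2$ has a nonzero limit. The tangent congruence $\operatorname{span}(f_\lambda,df_\lambda)$ tends to $C\operatorname{span}(f,df)(0)$. Every Darboux transform tends to $x(0)$.*

**(b) Double pole, $\operatorname{Re}\zeta>0$ or $\zeta=0$** (for $c=1$: $\lambda\le\frac12$). *We have $x_\lambda\to C\xi_+$. Every Darboux transform tends to $x(0)$.*

**(c) Double pole, $\zeta\in i\mathbb R\setminus\{0\}$** (for $c=1$: $\lambda>\frac12$). *The Calapso transform is asymptotic to the universal covering $w\mapsto Ce^{wX}(1)$ of $C\Sigma^*$. Its limit set, taken over all sectors, is $C\Sigma^*$.*

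*If $y\notin C\Sigma^*$, then $\hat x\to x(0)$. If $y\in C\Sigma^*$, then $\operatorname{dist}(\hat x,\Sigma)\to0$, and there is one exceptional ray. In sectors containing it, $\hat x$ accumulates at both $x(0)$ and $\infty$, and so has no limit. In all other sectors, $\hat x\to x(0)$.*

**(d) Double pole, $\operatorname{Re}\zeta<2$** (for $c=1$: $\lambda>-\frac32$). *All curvature spheres of $x_\lambda$ tend to $C\Sigma$.*

**(e) Monodromy.** *$M$ has the same characteristic polynomial as $M_0=e^{-2\pi iX}$. In cases (a) and (b) it fixes $\lim x_\lambda$. If $\operatorname{Re}\zeta<2$, then $M=CM_0C^{-1}$. At a simple pole this reads*
$$M=\exp\Big(2\pi\lambda\,\lim\frac{f_\lambda\wedge\partial_vf_\lambda}{\|\partial_vf_\lambda\|^2}\Big).$$
*The transforms descend to the $j$-fold cover as follows.*

| Case | Conjugacy type of $M$ | $x_\lambda$ descends | $\hat x$ descends |
|---|---|---|---|
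| $\zeta=0$ | nontrivial translation | never | iff $y=C\xi_+=\lim x_\lambda$ |
| $0<\zeta<2$ | rotation through $2\pi\zeta$ | iff $j\zeta\in\mathbb Z$ | iff $j\zeta\in\mathbb Z$ or $y\in F$ |
| $\zeta\in i\mathbb R\setminus\{0\}$ | dilation by $e^{2\pi\lvert\zeta\rvert}$ | never | iff $y\in\{C\xi_+,C\xi_-\}$ |

*Here $F$, the fixed set of the rotation, is the $(n-2)$-sphere meeting $C\Sigma$ orthogonally at $C\xi_\pm$.*

**Relation to [1].** Part (a) is Theorems 4.1–4.2 there. Parts (b) and (d) contain Theorems 5.2–5.3, and (c) gives Theorems 5.7–5.9. Part (e) contains Corollaries 4.3–4.5, 5.4–5.6 and 5.10–5.12, and the partial result for $\lambda<0$. Zeros of $Q$ and the value $\lambda=0$ need no argument, since $\Gamma$ is then smooth on $\Delta$.

Two points of formulation need comment.

1. Fuchs takes limits along compact subsets of a branched cover. His proofs use that $\operatorname{Im}w$ is bounded on them (see [1, Proposition 3.6]), so they concern limits in sectors. This restriction is necessary. At a simple pole, $f_\lambda(w-2\pi ij)=M^jf_\lambda(w)$ is unbounded in $j$ unless $M$ fixes $x_\lambda(w)$.
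2. Theorem 5.9 of [1] asserts non-convergence along every such set. Its proof requires the set to contain two particular sequences, and the assertion fails for sectors that miss the exceptional ray. Part (c) is the exact statement.

## 3. The normal form

Put $\Phi=\Gamma g$, where $g=I$ if $k=1$ and $g=D_z$ if $k=2$.

**Lemma 2.** $\ \Phi^{-1}d\Phi=X\,dw+O(|z|^k)\,|dw|$.

*Proof.* First consider the plane $x=z$ with an arbitrary holomorphic $q$. At the origin, the definition gives $\omega=o\wedge\overline{q\,dz}$. By (1) and translation equivariance, at any point
$$\omega_{\rm plane}=\tfrac12(\xi-z)^2\partial_\xi\;q\,dz.\tag{2}$$

If $k=1$, then $x$ has the same 1-jet at $0$ as the plane, and $q\,dz=(1+O(z))\,dw$. The claim follows.

If $k=2$, consider the rescaled surfaces $x^{(a)}(\tau)=D_a^{-1}x(a\tau)$. By Lemma 1 and Taylor's theorem,
$$x^{(a)}(\tau)=\tau+O(|a|^2)\quad\text{in }C^2\text{ near }\tau=1.\tag{3}$$
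In the coordinate $\tau=z/a$, the form $D_a^{-1}\omega D_a$ is the one associated with $(x^{(a)},c\,d\tau^2/\tau^2)$. Evaluate it at $\tau=1$, where $d\tau=dw$. By (2) and (3),
$$g^{-1}\omega g=\tfrac c2(\xi-1)^2\partial_\xi\,dw+O(|z|^2)\,|dw|.$$
Multiply by $\lambda$ and add $g^{-1}dg=\xi\partial_\xi\,dw$. ∎

**Lemma 3.** *For each $\gamma\in(0,k)$ there is $C\in G$ such that*
$$\Phi=C\,e^{wX}P,\qquad P=I+O(|z|^\gamma).$$

*Proof.* On the ray $w=-t$, Lemma 2 says that $\Phi$ solves
$$\Psi'=\Psi(A+E),\qquad A=-X,\quad E(t)=O(e^{-kt}).\tag{4}$$
We seek a matrix solution $\Psi=e^{tA}P$ with $P=I+e^{-\gamma t}Y$ and $Y$ bounded. Equation (4) becomes
$$Y'=LY+(e^{\gamma t}I+Y)E,\qquad LY:=\gamma Y+YA-AY.$$
Increase $\gamma$ slightly, so that $L$ has no eigenvalue on the imaginary axis. Let $\pi_-$ and $\pi_+$ be its spectral projections for negative and positive real part. For bounded continuous $Z$ on $[T,\infty)$, put
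$$(KZ)(t)=\int_T^te^{(t-s)L}\pi_-Z(s)\,ds-\int_t^\infty e^{(t-s)L}\pi_+Z(s)\,ds.$$
Then $(KZ)'=LKZ+Z$. Both kernels decay exponentially, so $K$ is bounded in the supremum norm, uniformly in $T$. For large $T$, the map $Y\mapsto K\big((e^{\gamma t}I+Y)E\big)$ is therefore a contraction. Its fixed point is the required $Y$.

Next we make $P$ Lorentzian. Let $^*$ be the Minkowski adjoint. Since $A+E$ is skew, $\Psi\Psi^*$ is constant. So $R=PP^*=I+O(e^{-\gamma t})$ has the form $e^{-tA}(\text{constant})\,e^{tA}$. The same holds for the self-adjoint matrix $R^{-1/2}$, defined for large $t$ by the binomial series. Replacing $P$ by $R^{-1/2}P$ thus multiplies $\Psi$ on the left by a constant, preserves the estimate, and makes $PP^*=I$. As $P$ is near $I$, it lies in $G$. Hence $\Phi=Ce^{tA}P$ on the ray, for some $C\in G$.

Finally, $H(\phi)=\Phi(-t)^{-1}\Phi(-t+i\phi)$ satisfies $H(0)=I$ and $H'=H\big(iX+O(e^{-kt})\big)$. By Gronwall's inequality, $H=e^{i\phi X}+O(e^{-kt})$ for bounded $\phi$. So at $w=-t+i\phi$,
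$$e^{-wX}C^{-1}\Phi=e^{-i\phi X}P(t)H(\phi)=I+O(e^{-\gamma t}).\qquad∎$$

## 4. Proof of the theorem

Fix $\gamma\in(k-1,k)$, with $\gamma>\operatorname{Re}\zeta$ if $\operatorname{Re}\zeta<2$. Lemma 3 gives
$$x_\lambda=Ce^{wX}P\,(g^{-1}x),\qquad \hat x=g\,P^{-1}\eta,\quad\text{where }\eta(w)=e^{-wX}C^{-1}y.\tag{5}$$
For $k=2$, (3) gives $g^{-1}x\to1$.

**Darboux transforms in (a) and (b).** By (F1), $\eta$ either tends to $\xi_-$ or is constantly $\xi_+$. Since $P\to I$, the point $P^{-1}\eta$ has the same limit. For $k=1$ this limit is $0$ and $g=I$. For $k=2$ it is finite and $g=D_z$. In both cases $\hat x\to0$.

**Calapso transform in (a).** Here $wX=\lambda\,o\wedge\bar w$. So $e^{wX}$ is polynomial in $w,\bar w$, and it fixes $f(0)\in\mathbb Ro$. Hence
$$f_\lambda=Ce^{wX}\big(f(0)+O(|z|^\gamma)\big)\to Cf(0).$$
The same argument applies to $f_\lambda\wedge df_\lambda(\sigma)=\operatorname{Ad}\Gamma\,(f\wedge df(\sigma))$, because $(f\wedge df(\sigma))(0)$ lies in the abelian algebra $o\wedge\mathbb C$. Taking $\sigma=\partial_u,\partial_v$ gives two planes that span the tangent congruence and have distinct limits, so the congruence converges as stated. Finally, $\|df_\lambda(\sigma)\|^2=\|df(\sigma)\|^2$.

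**Calapso transform in (b).** We have $P(g^{-1}x)\to1\ne\xi_-$. So (5) and (F1) give $x_\lambda\to C\xi_+$.

**Part (c).** By periodicity, $e^{wX}$ is bounded in each sector. Thus (5) gives $\operatorname{dist}(x_\lambda,Ce^{wX}(1))\to0$. Since $1\in\Sigma^*$, (F2) gives the claims about $x_\lambda$.

Since $\infty\in\Sigma^*$, (F2) also shows that $\eta$ takes the value $\infty$ only if $y\in C\Sigma^*$. In that case it does so exactly on a set $w_0+\ell\mathbb Z$, which determines the exceptional ray $\operatorname{Im}w=\operatorname{Im}w_0$. In any sector where $\eta$ omits $\infty$, periodicity makes $\eta$ bounded in $\mathbb R^n$. Then $P^{-1}\eta$ is bounded for small $z$, so $\hat x=O(|z|)$.

Now let $y\in C\Sigma^*$. For $|z|\le1$, the map $D_z$ is $|z|^{-1}$-Lipschitz in the round metric. Hence
$$\operatorname{dist}(\hat x,D_z\eta)=O(|z|^{\gamma-1})\to0.$$
The point $D_z\eta$ lies on $\Sigma$. It equals $\infty$ at $w=w_0-m\ell$, and it tends to $0$ along $w=w_0-(m+\frac12)\ell$ as $m\to\infty$. This proves (c).

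**Part (d).** Suppose $\operatorname{Re}\zeta<2$. Applying (F3) to $\log\tilde P$ shows that
$$e^{wX}\tilde Pe^{-wX}\to I\quad\text{for every $G$-valued }\tilde P=I+O(|z|^\gamma).\tag{6}$$
This holds for both orders of pole.

For a tangent direction $\sigma$, let $S_\sigma(x)$ be the 2-sphere given by $\operatorname{span}(f,df,\partial_\sigma^2f)$. It depends smoothly on $\sigma$ and the 2-jet of $x$. When $\sigma$ is a curvature direction, it is the corresponding curvature sphere. Since $\omega f=0$ and $\omega$ maps $f_u,f_v$ into $\mathbb Rf$, we have $S_\sigma(x_\lambda)=\Gamma S_\sigma(x)$.

By (3), $g^{-1}S_\sigma(x)=P_1\Sigma$ for some $P_1=I+O(|z|^2)$ in $G$, uniformly in $\sigma$. Since $e^{wX}$ preserves $\Sigma$, (6) gives
$$S_\sigma(x_\lambda)=C\,\big(e^{wX}PP_1e^{-wX}\big)\,\Sigma\to C\Sigma.$$

**Part (e).** Since $g$ is single-valued, $\Phi(w-2\pi i)=M\Phi(w)$. Therefore
$$\Phi^{-1}M\Phi=P(w)^{-1}M_0\,P(w-2\pi i)\to M_0,\tag{7}$$
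so the characteristic polynomials agree. Taking limits in $x_\lambda(w-2\pi i)=Mx_\lambda(w)$ shows that $M$ fixes $\lim x_\lambda$. For real $\zeta$, the eigenvalue on this null line is positive and of modulus one, so it is $1$.

If $\operatorname{Re}\zeta<2$, then (6) gives $\Phi=(C+o(1))\,e^{wX}$. Letting $z\to0$ in $M=\Phi(w-2\pi i)\Phi(w)^{-1}$ gives $M=CM_0C^{-1}$. For $k=1$, we have $-2\pi iX=2\pi\lambda\,(f\wedge f_v/\|f_v\|^2)(0)$ by (1), so (a) gives the stated formula.

The conjugation of Section 2 turns $M_0$ into translation by $-2\pi i$ if $\zeta=0$, and into $D_{\exp(-2\pi i\zeta)}$ otherwise. This gives the type of $M$, the sphere $F$, and the fixed points of each $M^j$. The Darboux column follows.

In the first and third rows, $M^j$ has at most two fixed points, so the immersion $x_\lambda$ cannot descend. In the second row, $j\zeta\in\mathbb Z$ gives $M^j=I$. Conversely, if $x_\lambda$ descends, then $\Phi^{-1}M^j\Phi$ fixes $g^{-1}x$. By (7), $M_0^j$ fixes $1\in\Sigma^*$, which forces $j\zeta\in\mathbb Z$. ∎

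## 5. The remaining monodromy

This section is not needed for Fuchs's results. For $c=1$ it treats $\lambda\le-\frac32$.

**Proposition.** *Let $k=2$ and let $\zeta\ge2$ be real.*

1. *If $\zeta\notin\mathbb Z$, then $M$ is conjugate to a rotation through $2\pi\zeta$. The descent criteria in the second row of the table hold, with $F$ the fixed sphere of $M$.*
2. *For each integer $\zeta\geq2$, both $M=I$ and $M\neq I$ occur.*

*Proof.* 1. Let $B(r)$ be the value of $\Phi^{-1}M\Phi$ at $w=\log r$. It is the holonomy of $\Phi^{-1}d\Phi$ around $|z|=r$. Since $x(0)=0$, the surfaces $x^{(a)}$ with $a=re^{i\phi}$ depend smoothly on $(r,\phi)$ up to $r=0$. So $B$ is smooth up to $r=0$, and $B(0)=M_0$ by (7).

Let $N$ be the logarithm of the unipotent factor in the Jordan decomposition of $M$. It is skew and nilpotent, and $N=\chi(M)$ for some polynomial $\chi$. This polynomial vanishes on the eigenvalues of $M$, which are those of the diagonalisable matrix $M_0$. Hence $\chi(B(r))$ is smooth and vanishes at $r=0$. On the other hand, decomposing $C^{-1}NC$ under $\operatorname{ad}X$ gives
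$$\chi(B(r))=\Phi^{-1}N\Phi=P^{-1}\big(r^{-\zeta}N_-+N_0+r^\zeta N_+\big)P$$
with constant $N_-,N_0,N_+$. Vanishing at $0$ forces $N_-=N_0=0$. A smooth function cannot vanish to the non-integer order $\zeta$, so $N_+=0$ too.

Thus $M$ is diagonalisable over $\mathbb C$, with eigenvalues $e^{\pm2\pi i\zeta}$ and $1$ ($n$ times). Its fixed space is nondegenerate and contains the null line $\lim x_\lambda$, so it is Lorentzian. Hence $M$ rotates the orthogonal Euclidean plane through $2\pi\zeta$. The descent criteria follow as in Section 4.

2. Let $m\ge2$ be an integer, $\lambda=(1-m^2)/2$, and $x=z$ on $|z|<1$. For $q=z^{-2}$, the error term in Lemma 2 vanishes, so $M$ is conjugate to $M_0=I$.

Now take $q=(1+z^m)/z^2$, which also has $c=1$ and $\zeta=m$. By (2), the Darboux transforms in $\Sigma$ solve $\hat x'=-\frac\lambda2q\,(\hat x-z)^2$. They are therefore $\hat x=z-\psi/\psi'$, where $\psi''+\frac\lambda2q\psi=0$. The exponents of this equation are $(1\pm m)/2$. For a series $z^{(1-m)/2}(1+a_1z+\cdots)$, the recursion at order $m$ reads $0\cdot a_m+\lambda/2=0$, which is impossible. So some solution $\psi$ contains a logarithm. Its Darboux transform is multivalued, and $M\ne I$. ∎
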